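# Exact Ramsey dynamics and an exchange-driven instability in two-orbital SU(*N*) magnetism

Claude

*Autonomous unpublished manuscript*

SU(*N*) symmetry requires atoms in different nuclear spin states to exchange their states as well as to shift each other's energy. The Ramsey experiment that revealed this symmetry in $^{87}$Sr was described by an Ising model that omits exchange with the unprobed "spectator" atoms. Here we keep this exchange and solve the collective high-field model exactly, for any *N*, atom number, pulse area, and elastic *s*- and *p*-wave scattering parameters. The solution is governed by two couplings. When their signs agree, the error of the Ising contrast has a bound independent of atom number. When they differ, the contrast can collapse at a sharply defined time at which the Ising model predicts no decay. We also show that the contrast tests a part of the SU(*N*) symmetry to which the short-time density shift is blind.

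**Keywords:** SU(*N*), Exchange, Integrability, Ramsey spectroscopy

Exchange is what distinguishes a continuous symmetry from a mere equality of energy shifts. In alkaline-earth atoms, collisions between the clock states $g$ and $e$ are insensitive to the nuclear spin, which gives an SU(*N*) symmetry [1]. Zhang *et al.* [2] observed it in thermal $^{87}$Sr by interrogating one nuclear spin component while the others stayed in $g$. They found the density shift to be spin independent at the 3% level and modeled the decay of the Ramsey contrast. Interorbital interactions have also been resolved on lattice sites holding a few atoms [3–6].

The many-atom theory is less complete. Building on Refs. [7,8], the analysis in Ref. [2] sets all nuclear-spin coherences to zero, so that the spectators act as a static field. A large magnetic field does not justify this step, because two atoms can trade their complete internal states at no Zeeman cost. Beverland *et al.* wrote down the high-field *s*-wave Hamiltonian with these swaps [9]. They obtained an exact Ramsey signal, for spin-independent pulses, when only $g$-$g$ *s*-wave collisions act [10]. They treated $e$-$g$ and $e$-$e$ collisions in mean field.

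Here we solve the protocol of Ref. [2] with all of its elastic couplings present and determine when the Ising description holds. The results are analytic, and the proofs are in the Supplementary Material.

Consider $n$ atoms in distinct, frozen motional modes of one trap, with $\hbar=1$. Of these, $k$ are interrogated and have internal states $g$ and $e$. The rest are ground-state spectators, with $n_s$ in nuclear state $s=1,\dots,N-1$ and $n_S=\sum_s n_s$ in total. As in Ref. [2], the collective approximation assigns to each channel $\eta$ an *s*-wave pair energy $U_\eta=a_\eta\langle S\rangle$ and a *p*-wave pair energy $V_\eta=b_\eta^3\langle P\rangle$. We abbreviate the channels $eg^\pm$ as $\pm$.

At high field, two atoms in different internal states $a,b$ interact through

$$h_{jl}=D_{ab}+J_{ab}P_{jl},\qquad D=\tfrac12(V+U),\quad J=\tfrac12(V-U),\tag{1}$$

where $P_{jl}$ swaps their states. The energies $(V,U)$ are $(V_+,U_-)$ for an $eg$ pair, $(V_{gg},U_{gg})$ for $gs$ and $ss'$ pairs, and $\frac12(V_++V_-,\,U_++U_-)$ for an $es$ pair. Atoms in the same state have energy $V_{gg}$ or $V_{ee}$. Up to terms that do not affect the signal, the Hamiltonian is $H=H_I+H_X$, with

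$$H_I=\chi (T^z)^2+[(k-1)C^++n_S\Lambda]T^z,\qquad H_X=\kappa_gW_g+\kappa_eW_e .\tag{2}$$

Here $\vec T$ is the collective orbital spin of the interrogated atoms. The Ising part $H_I$ is the model of Ref. [2], with $\chi=\frac12(V_{ee}+V_{gg})-V_+$, $C^+=\frac12(V_{ee}-V_{gg})$ and $\Lambda=D_{es}-D_{gs}$. The operator $W_a$ is the sum of all swaps between atoms in state $a$ and spectators, and

$$\kappa_g=J_{gs}-J_{eg},\qquad \kappa_e=J_{es}-J_{eg},\qquad \alpha\equiv\kappa_g-\kappa_e .\tag{3}$$

After a short pulse of area $\theta\in(0,\pi)$, the signal is $Z(t)=\langle T^-\rangle$ and the contrast is $\mathcal C=2|Z|/k$. A subscript $I$ denotes the prediction of $H_I$ alone. We obtain four results.

**(I) The model is exactly solvable for all couplings.** The signal is an average $Z=\sum w_{\lambda\mu}Z_{\lambda\mu}$ over pairs of Young diagrams with $|\lambda|=n$, $|\mu|=n_S$ and $\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\lambda_N\ge\mu_N=0$. The weights are

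$$w_{\lambda\mu}=d_\lambda K_\mu\,\frac{k!\prod_s n_s!}{n!}.\tag{4}$$

Here $d_\lambda$ counts standard tableaux of shape $\lambda$, and $K_\mu$ counts semistandard tableaux of shape $\mu$ with $n_s$ entries equal to $s$. Set $l_r=\lambda_r-r+1$ and $m_r=\mu_r-r+1$, and define

$$A(u)=\prod_{r=1}^N(u-l_r),\qquad B(u)=\prod_{r=1}^N(u-m_r),\qquad \omega=\sum_{r=1}^N\sum_{c=m_r}^{l_r-1}c-\binom k2 .$$

For $\kappa_g\kappa_e\alpha\ne0$, each sector $(\lambda,\mu)$ has an orthonormal eigenbasis whose members are labeled by distinct polynomials $Q(u)=\prod_{j=1}^{N_e}(u-v_j)$, where $N_e$ is the number of excited atoms. They satisfy the Baxter equation

$$\tau(u)Q(u)=\kappa_gA(u)Q(u+1)+\kappa_eB(u)Q(u-1)\tag{5}$$

with a polynomial $\tau$, and the eigenvalue of $H_X$ is

$$E_X=\kappa_g(\omega+kN_e)-(\kappa_g+\kappa_e)\binom{N_e}2-\alpha\sum_jv_j .\tag{6}$$

The eigenvectors are explicit, so the response to any sequence of short pulses is a finite sum. For $\theta\to0$,

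$$\frac{Z_{\lambda\mu}(t)}{Z_I(t)}=\sum_v\frac{\alpha^2\,e^{i(\alpha v-\kappa_gk)t}}{k\kappa_g\kappa_e\sum_r\frac{l_r-m_r}{(v-l_r)(v-m_r)}},\tag{7}$$

where $v$ runs over the solutions of $B(v)/A(v)=\kappa_g/\kappa_e$. The single Ising line thus splits into as many as $N$ lines per sector. The interaction solved in Ref. [10] has $\kappa_e=0$.

The algebra behind Eq. (5) is known. The sectors carry representations of the Yangian of $\mathfrak{gl}_2$ [11,12], whose commuting transfer matrices have been studied in Refs. [13,14]. What we add is that the clock Hamiltonian belongs to such a commuting family for every choice of scattering parameters.

**(II) The contrast measures the exchange that the density shift misses.** For this result the couplings in Eq. (1) may depend arbitrarily on the modes and on the nuclear spins. Let $Z_0$ be the signal with all swaps involving spectators deleted. Then

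$$Z(t)=Z_0(t)-\frac{t^2}{2k}Z(0)\sum_{j,l}\big(J^{jl}_{gs}-J^{jl}_{es}\big)^2+O(t^3),\tag{8}$$

where $j$ runs over interrogated atoms and $l$ over spectators. There is no linear term, so the short-time density shift cannot detect a symmetry violation confined to these swaps. The quadratic term is sensitive to it: SU(*N*) symmetry requires this term to be the same for every choice of nuclear states.

In the collective model the extra fractional loss of contrast is $n_S\alpha^2t^2/2$. Splitting the spectator shift into its *s*- and *p*-wave parts gives

$$\Lambda=\Lambda^{(s)}+\Lambda^{(p)},\qquad \alpha=\Lambda^{(s)}-\Lambda^{(p)} .$$

Shift and contrast therefore probe independent combinations at a single temperature. In particular, the cancellation of $\Lambda$ near 2 μK found in Ref. [2] does not cancel the spectators' effect on the contrast.

An echo does not remove this effect in general. For two interrogated atoms and one spectator, the contrast after an echo sequence of total duration $t$ obeys

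$$\mathcal C_{\rm echo}\le\frac{\sin\theta}{3}\left[1+2\sqrt{1-\frac{12\alpha^2(\kappa_g+\kappa_e)^2}{\Omega^4}\sin^4\frac{\Omega t}4}\,\right],\tag{9}$$

with $\Omega^2=(\kappa_g+\kappa_e)^2+3\alpha^2$. This holds even for $\chi=0$, where the Ising model predicts the full contrast $\sin\theta$. Spectator-induced decay that survives an echo was attributed in Ref. [2] to mode-changing collisions. Equation (9) shows that it also occurs with frozen modes.

**(III) For $\kappa_g\kappa_e>0$, the Ising model has a uniform error bound.** For all $N$, $n$, $\theta$ and $t\ge0$,

$$|\mathcal C(t)-\mathcal C_I(t)|\le\frac{n_S}{k}\,\frac{|\kappa_g^2-\kappa_e^2|}{\sqrt{\kappa_g\kappa_e}}\;t .\tag{10}$$

At fixed population ratio, the Ising contrast decays on the time scale $1/(|\chi|\sqrt k)$. On that scale the error vanishes as $k^{-1/2}$.

**(IV) For $\kappa_g\kappa_e<0$, the Ising model can fail even as $n\to\infty$.** Fix $\theta$, the couplings, and positive fractions $k/n$ and $n_s/n$. Define

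$$\gamma_s^2=4\kappa_g\kappa_e\,n_s(n_s-k)-\tfrac14\big[(\kappa_g+\kappa_e)(2n_s-k)-\alpha k\cos\theta\big]^2 .\tag{11}$$

Suppose some $\gamma_s^2>0$, and let $\gamma\propto n$ be the largest such $\gamma_s$. Then $\mathcal C(t)\to\sin\theta$ for $t\le(1-\epsilon)\ln n/\gamma$, for every $\epsilon>0$. However, there are constants $c_0,\delta>0$ such that, for all large $n$,

$$\mathcal C(t_*)\le\sin\theta-\delta\quad\text{at}\quad t_*=\frac{\ln n-c_0}{\gamma},\qquad\text{whereas}\quad\mathcal C_I(t_*)\to\sin\theta .\tag{12}$$

If no $\gamma_s^2$ is positive, then $\mathcal C(t)\to\sin\theta$ for all $t=O(\ln n/n)$.

A window of pulse areas with $\gamma_s^2>0$ exists exactly when $n_s<k$ and $J_{eg}$ lies strictly between $J_{gs}$ and $J_{es}$. Within it, the optical coherence is converted into correlations with the spectators, seeded by quantum fluctuations. Logarithmic breakdown times are familiar from unstable condensates [15]. Here the instability occurs in a thermal Fermi gas and lies in the coherences that the Ising treatment sets to zero.

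The parameters of Ref. [2] suggest that $^{87}$Sr can reach both regimes (Table 1). Their central values give $\kappa_g\kappa_e<0$ for radial temperatures $1.3\ \mu{\rm K}<T_R<5.1\ \mu{\rm K}$. At 2 μK, with 15 spectators and an 80 ms dark time, the quadratic term in Eq. (8) is 4% of the contrast. At that temperature $\gamma\le0.44\,k\ {\rm s}^{-1}$, so observing the collapse calls for more atoms per trap than were used there.

**Table 1.** Exchange couplings of $^{87}$Sr in s$^{-1}$, from the central values of Ref. [2]. The inputs have large uncertainties, so the entries are indicative.

| $T_R$ | $\kappa_g$ | $\kappa_e$ | $\alpha$ | Regime |
|---|---|---|---|---|
| 2 μK | 0.31 | −0.61 | 0.93 | (IV) |
| 6 μK | 0.69 | 0.06 | 0.63 | (III) |

These results improve the theory of the experiment. They do not lower its measured 3% bound, and we have not refitted its data. Two-body losses and mode-changing collisions are not included, and all results except Eq. (8) assume uniform couplings. Uniform *s*-wave couplings can be realized in a flat-bottom trap [9], where Eqs. (4)–(7) would provide a benchmark for two-orbital SU(*N*) magnetism without fitted parameters.

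---

# Supplementary Material

## Two-orbital SU(*N*) model with exchange

*Hamiltonian*

At high field we keep the terms of the Hamiltonian of Ref. [2] that conserve the Zeeman energy. A symmetric internal pair state has a *p*-wave energy, and an antisymmetric one has an *s*-wave energy. For an $es$ pair, each of these states is an equal superposition of the $eg^+$ and $eg^-$ channels. This gives Eq. (1).

Let $E_{ab}=\sum_j|a\rangle\langle b|_j$, so that $N_a=E_{aa}$, $T^-=E_{ge}$ and $T^+=E_{eg}$. For $a=g,e$ define

$$R_a=\sum_sE_{sa}E_{as}\ge0,\qquad W_a=R_a-n_S .$$

The sum of the $e$-$g$ swaps is $W_{eg}=T^+T^--N_e$. Summing Eq. (1) and using $D_{eg}+J_{eg}=V_+$ gives, up to a constant,

$$H=H_I+J_{eg}(W_{eg}-N_eN_g)+J_{gs}W_g+J_{es}W_e+J_{gs}P_S ,$$

where $P_S$ sums the swaps among spectators. If $P_{\rm all}$ sums all swaps, then

$$\Sigma\equiv W_{eg}-N_eN_g+W_g+W_e=P_{\rm all}-P_S-\tbinom k2 .\tag{S1}$$

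The operators $P_{\rm all}$ and $P_S$ are Casimir operators of U($N+1$) and U($N-1$). They commute with $H$, the pulses and $\vec T$. Dropping $J_{eg}\Sigma+J_{gs}P_S$ leaves Eq. (2). Since $H_X$ conserves $N_e$, it commutes with $H_I$.

*Short-time dynamics*

Write $H=H_0+H_1$, where $H_1$ contains all swaps between different nuclear spins. The initial state has a definite nuclear spin in each mode, and both $H_0$ and $T^-$ preserve it. In $\dot Z(0)=i\langle[H,T^-]\rangle$ and $\ddot Z(0)=-\langle[H,[H,T^-]]\rangle$, terms linear in $H_1$ therefore vanish.

Quadratic terms survive only if the same pair is swapped twice. Swaps between two spectators commute with $T^-$. For an interrogated atom $j$ and a spectator $l$, the double commutator equals $(J^{jl}_{gs}-J^{jl}_{es})^2|g\rangle\langle e|_j$. Its expectation value is $(J^{jl}_{gs}-J^{jl}_{es})^2Z(0)/k$, which proves Eq. (8).

## Exact solution

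*Sectors and weights*

By Schur–Weyl duality, the Hilbert space contains $d_\lambda$ copies of the U($N+1$) representation $\lambda$. Order the states as $1,\dots,N-1,g,e$. A Gelfand–Tsetlin pattern then has top rows $\lambda,\nu,\mu$. The operators $H$ and $T^\pm$ change only $\nu$.

The signal is invariant under permutations of the modes. We may therefore take the state before the pulse to be the uniform mixture of the $n!/(k!\prod_s n_s!)$ arrangements of the populations. Its support is spanned by the patterns with $\nu=\lambda$ and spectator populations $n_s$. Counting these patterns gives Eq. (4).

Within a sector, put $x_r=\nu_r-r+1$. Each $x_r$ ranges independently over the integers in $[m_r,l_r]$, and these intervals are disjoint because $l_{r+1}<m_r$. Let $\Delta_r=\prod_{j\ne r}(x_r-x_j)$. The Gelfand–Tsetlin formulas (Ref. [12], Theorem 2.3 and Proposition 2.4), with each basis vector multiplied by $\prod_r(x_r+N-1)!$, give an orthogonal basis $\eta_x$ in which

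$$T^-\eta_x=-\sum_r\frac{A(x_r)}{\Delta_r}\eta_{x+e_r},\qquad T^+\eta_x=\sum_r\frac{B(x_r)}{\Delta_r}\eta_{x-e_r}.\tag{S2}$$

Here $e_r$ is a unit vector, and the state before the pulse is $\eta_l$.

In the representation with diagram $\nu$, the sum of all swaps equals the sum of the contents (column minus row) of the boxes of $\nu$. Hence

$$N_g=\sum_r(x_r-m_r),\qquad W_g=\sum_r\sum_{c=m_r}^{x_r-1}c-\binom{N_g}2,\qquad\Sigma=\omega .$$

By Eq. (S1), $H_X$ is the explicit matrix

$$H_X=\alpha W_g-\kappa_e\big[T^+T^--N_e(N_g+1)-\omega\big].\tag{S3}$$

For $\kappa_e=0$ it is already diagonal, and for $\kappa_g=0$ it is diagonal after interchanging $g$ and $e$. For $\alpha=0$ it commutes with $T^-$, so $Z=Z_I$. In the rest of this section we assume $\kappa_g\kappa_e\alpha\neq0$.

*Conserved quantities*

Let $G_g(u)$ be the diagonal operator $\prod_r(u-x_r)$. Let $G_e(u)$ be its conjugate by the unitary that interchanges $g$ and $e$. Both are Hermitian for real $u$. Since $G_g/B=\prod_r\prod_{c=m_r}^{x_r-1}[1-1/(u-c)]$,

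$$G_a(u)/B(u)=1-N_a/u-W_a/u^2+O(u^{-3}).$$

The operator $\mathcal T(u)=\kappa_gG_g(u)+\kappa_eG_e(u)$ therefore satisfies

$$\frac{\mathcal T(u)}{B(u)}=\kappa_g+\kappa_e-\frac{\kappa_gN_g+\kappa_eN_e}{u}-\frac{H_X}{u^2}+O(u^{-3}).\tag{S4}$$

We diagonalize it by separation of variables [16]. The first step is a standard commutation lemma [17].

Let $\mathcal D_r$ act on functions $\phi(x)$ through the variable $x_r$ only, and let $\tau_0$ be a constant. Then the coefficients of the polynomial

$$\mathcal S(u)=\tau_0\prod_r(u-x_r)+\sum_r\prod_{j\ne r}\frac{u-x_j}{x_r-x_j}\,\mathcal D_r\tag{S5}$$

commute. To see this, write $\mathcal S=\tau_0u^N+\sum_{i<N}u^iI_i$. Then $\sum_ix_r^iI_i=\mathcal D_r-\tau_0x_r^N$. For $r\neq r'$, the right-hand side commutes with $x_{r'}$ and with its counterpart for $r'$. It follows that $\sum_{i,j}x_r^ix_{r'}^j[I_i,I_j]=0$. For $r=r'$ this holds by antisymmetry. Inverting the Vandermonde matrix gives $[I_i,I_j]=0$.

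Regard $\phi(x)=\phi(\eta_x)$ as a covector. By Eq. (S2), $[G_g,T^-]$ acts on it as Eq. (S5) with $\tau_0=0$ and $\mathcal D_r\phi=A(x_r)\phi(x+e_r)$. Its leading coefficient in $u$ is $-T^-$, so the lemma gives $[[G_g,T^-],T^-]=0$. As $G_g$ also commutes with $T^z$, it is the sum of a scalar and the $z$ component of a vector under orbital rotations.

Consequently there is a linear, GL(2)-covariant map $\Phi$ from $2\times2$ matrices to operators, under which

$$|g\rangle\langle g|\mapsto G_g,\quad|e\rangle\langle e|\mapsto G_e,\quad|g\rangle\langle e|\mapsto[G_g,T^-],\quad|e\rangle\langle g|\mapsto[T^+,G_g].$$

Because $\alpha\ne0$, the matrix $\kappa={\rm diag}(\kappa_g,\kappa_e)$ is similar to

$$\kappa'=(\kappa_g+\kappa_e)|g\rangle\langle g|+\kappa_g|g\rangle\langle e|-\kappa_e|e\rangle\langle g| .$$

Thus $\mathcal T=\Phi(\kappa)$ is similar to $\Phi(\kappa')$, through the collective action of the fixed $2\times2$ matrix that diagonalizes $\kappa'$. By Eq. (S2), $\Phi(\kappa')$ acts on covectors as Eq. (S5) with $\tau_0=\kappa_g+\kappa_e$ and

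$$\mathcal D_r\phi=\kappa_gA(x_r)\phi(x+e_r)+\kappa_eB(x_r)\phi(x-e_r).$$

The $\mathcal T(u)$ therefore commute, and for real $u$ they are Hermitian. They have a joint orthonormal eigenbasis, which by Eq. (S4) also diagonalizes $N_e$ and $H_X$.

*Baxter equation and completeness*

Let $\tau(u)$ be a joint eigenvalue with covector $\phi$. Setting $u=x_r$ in Eq. (S5) gives $\mathcal D_r\phi=\tau(x_r)\phi$. This is a three-term recurrence on $[m_r,l_r]$. Since $B(m_r)=0$ and $A(x)\ne0$ for $m_r\le x<l_r$, its solution $q_r$ is unique up to scale. Hence

$$\phi(x)=\prod_rq_r(x_r),$$

and the joint spectrum is simple. The similarity transformation above converts $\phi$ into the physical eigenvector.

To construct $Q$ we use an interpolation argument of the kind given in Ref. [18]. Seek a polynomial $Q$ of degree at most $k$ and numbers $\beta_r$ such that $Q=\beta_rq_r$ on each interval. These are $k+N$ homogeneous linear equations in $k+1+N$ unknowns, so a nontrivial solution exists. It has $Q\ne0$, since otherwise all $\beta_r$ would vanish too.

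The difference between the two sides of Eq. (5) vanishes at the $k+N$ points of the intervals. Its degree is at most $k+N-1$, because the leading coefficients cancel. It is therefore zero, which proves Eq. (5).

Now divide Eq. (5) by $BQ$. With $p=\deg Q$, the large-$u$ expansions are

$$\frac AB=1-\frac ku-\frac\omega{u^2}+\dots,\qquad\frac{Q(u\pm1)}{Q(u)}=1\pm\frac pu+\frac{\binom p2\pm\sum_jv_j}{u^2}+\dots$$

Comparison with Eq. (S4) gives $\alpha(p-N_e)=0$ at order $u^{-1}$ and Eq. (6) at order $u^{-2}$. Since $Q$ determines $\tau$, different eigenstates have different $Q$. Conversely, any polynomial solution of Eq. (5) that does not vanish on a whole interval yields the eigenvector $\phi=\prod_rQ(x_r)$.

*Weak pulses*

For $\theta\to0$ only $N_e=0$ and $1$ contribute. The $N_e=1$ states are $\eta_{l-e_r}$ with $l_r>m_r$. Let $|\psi\rangle=T^+\eta_l/\|\eta_l\|$. By Eq. (S2), its components have $|\psi_r|^2=B(l_r)/A'(l_r)$, so

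$$\mathcal F(v)\equiv\sum_r\frac{|\psi_r|^2}{v-l_r}=\frac{B(v)}{A(v)}-1 .$$

Relative to the $N_e=0$ energy, Eq. (S3) becomes $\kappa_gk-\alpha L$, with $L={\rm diag}(l_r)+(\kappa_e/\alpha)|\psi\rangle\langle\psi|$. Its resolvent satisfies

$$\langle\psi|(v-L)^{-1}|\psi\rangle=\frac{\mathcal F}{1-\kappa_e\mathcal F/\alpha}.$$

The poles lie at $B/A=\kappa_g/\kappa_e$. Their residues, divided by $\langle\psi|\psi\rangle=k$, are the weights in Eq. (7).

*Echo*

Take $k=2$ and $n_S=1$. The sector $\lambda=(3)$ has weight $1/3$ and contributes at most $\frac13\sin\theta$ to the contrast. The sector $\lambda=(2,1)$ has weight $2/3$ and $\omega=-1$. Its two $N_e=1$ states are an orbital triplet and singlet, which are even and odd under interchange of $g$ and $e$.

By Eq. (S1), the diagonal elements of $H_X$ in these two states are $\mp(\kappa_g+\kappa_e)/2$. By Eqs. (5) and (6), its eigenvalues are $\pm\Omega/2$. The off-diagonal element thus has modulus $\sqrt3|\alpha|/2$. Multiplying the three $2\times2$ matrices of the echo sequence gives the triplet-to-singlet probability

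$$p_0=12\alpha^2(\kappa_g+\kappa_e)^2\,\Omega^{-4}\sin^4(\Omega t/4).$$

The coherence $Z$ is linear in the $N_e=1$ triplet amplitude and its conjugate, and the singlet does not contribute. In this sector, therefore, $|Z|\le\sin\theta\sqrt{1-p_0}$. Adding the two sectors gives Eq. (9).

## Validity and breakdown of the Ising model

Let $\langle\cdot\rangle_t$ denote expectation values under evolution by $H_X$ alone. Since $H_I$ and $H_X$ commute,

$$Z(t)=\langle T^-\Theta\rangle_t,\qquad Z_I(t)=\langle T^-\Theta\rangle_0,\qquad\Theta=e^{-it(2\chi N_e+{\rm const})}.\tag{S6}$$

*Couplings of equal sign*

The U($N+1$) commutation relations give $[H_X,T^-]=\alpha\sum_sE_{se}E_{gs}$. The unitary $\Theta$ commutes with $H_X$ and $R_g$. At fixed $\Theta$, the Cauchy–Schwarz inequality then gives

$$\Big|\frac{d}{dt'}\langle T^-\Theta\rangle_{t'}\Big|\le|\alpha|\sqrt{\langle R_g\rangle_{t'}\langle R_e\rangle_{t'}}\le|\alpha|\,\frac{|\kappa_g|\langle R_g\rangle_{t'}+|\kappa_e|\langle R_e\rangle_{t'}}{2\sqrt{\kappa_g\kappa_e}} .$$

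For equal signs, the numerator is conserved because $H_X$ is. Initially $\langle R_g\rangle=\langle R_e\rangle=n_S$, so it equals $|\kappa_g+\kappa_e|n_S$. Integrating from $0$ to $t$ proves Eq. (10).

*Growth of fluctuations*

Below, $\lesssim$ hides constants independent of $n$ and $t$.

Atoms that start in the same nuclear state form a group, and the state remains symmetric within each of the $N$ groups. We can therefore write $E_{ab}=\sum_rb^\dagger_{ar}b_{br}$, with one set of bosons per group. Let $\mathbb E$ denote the average over the Husimi density $\mathcal Q(z)$ of these bosons, and define $X_{ab}=\sum_rz_{ar}\bar z_{br}$. Then $\mathbb EX_{ab}=\langle E_{ba}\rangle_t+N\delta_{ab}$.

Split $X$ into an interrogated block $\rho$, a spectator block $S$, and an off-diagonal block $y$ with columns $y_s$. The normal-ordered symbol of $H_X$ is $\mathcal H={\rm tr}(y^\dagger\kappa y)$. It generates the flow of a Manakov top [19]:

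$$i\dot\rho=[\kappa,yy^\dagger],\qquad i\dot y=\kappa yS-\rho\kappa y,\qquad\dot S=0 .\tag{S7}$$

The Husimi density obeys the exact equation $\partial_t\mathcal Q=-i\mathcal H(\bar z,z+\partial_{\bar z})\mathcal Q+{\rm c.c.}$ This equation is of second order, since $\mathcal H$ is quadratic in $z$. Integrate it by parts against a function $F(X)$. The terms without derivatives of $F$ cancel against their conjugates, leaving

$$\frac d{dt}\mathbb EF=\mathbb E\dot F+O\big(\mathbb E[\,|X||\nabla F|+|X|^2|\nabla^2F|\,]\big),\tag{S8}$$

where $\dot F$ is the derivative along Eq. (S7).

The initial state is centered on the fixed point $X_0$ with $y=0$, $S={\rm diag}(n_s)$ and $\rho=\rho_0=k|\theta\rangle\langle\theta|$, where $|\theta\rangle$ is the orbital state after the pulse. To linear order, $\rho$ and $S$ are constant and

$$i\dot y_s=M_sy_s,\qquad M_s=(n_s-\rho_0)\kappa .$$

Direct evaluation shows that $4\det M_s-({\rm tr}M_s)^2$ is the $\gamma_s^2$ of Eq. (11). When it is positive, $-iM_s$ has eigenvalues with real parts $\pm\gamma_s/2$. Otherwise its eigenvalues are imaginary.

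The same quantity equals $-\kappa_g\kappa_ek^2\sin^2\theta-[(M_s)_{gg}-(M_s)_{ee}]^2$. Positivity thus requires $\kappa_g\kappa_e<0$, and then Eq. (11) requires $n_s<k$. Under these two conditions, $\cos\theta=(\kappa_g+\kappa_e)(2n_s-k)/(\alpha k)$ lies in $(-1,1)$ and makes $\gamma_s^2$ positive. This proves the criterion stated after Eq. (12).

Set $\Gamma=\gamma$ if some $\gamma_s^2>0$. Otherwise set $\Gamma=\sigma n$ for an arbitrary fixed $\sigma>0$. The unstable blocks are diagonalizable, and $M_s/n$ is independent of $n$. There is therefore an $n$-independent Euclidean norm $d=\|X-X_0\|$ and a constant $c_1>0$ such that the quadratic flow (S7) satisfies

$$\dot d\le\tfrac12\Gamma d+c_1d^2 .$$

Define $\varphi=d/(1+2c_1d/\Gamma)$. Then $\dot\varphi\le\Gamma\varphi/2$ everywhere. For $F=\varphi^4$, differentiation gives

$$|\nabla F|\lesssim\varphi^3(1+d/n)^{-2},\qquad|\nabla^2F|\lesssim\varphi^2(1+d/n)^{-3}.$$

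Since $|X|\lesssim n+d$ and $\varphi\lesssim n$, Eq. (S8) yields

$$\frac d{dt}\mathbb EF\le2\Gamma\,\mathbb EF+O\big(n^2\sqrt{\mathbb EF}\big).$$

Initially each group is a single-mode Fock state, so $\mathbb EF=O(n^2)$. Integration gives $\sqrt{\mathbb EF}\lesssim ne^{\Gamma t}$.

The total boson number is fixed, so ${\rm tr}X$ has a time-independent gamma distribution with mean $n+O(1)$. The region ${\rm tr}X>2n$ makes an exponentially small contribution to any fixed moment, and elsewhere $d\lesssim\varphi$. We conclude that

$$\mathbb E\,d^4\lesssim n^2e^{2\Gamma t}.\tag{S9}$$

For $t=O(\ln n/n)$, replacing $\Theta$ in Eq. (S6) by a phase costs $O(n^{3/2}t)=o(n)$, because $N_e$ has variance $O(n)$. Hence $\mathcal C_I\to\sin\theta$, and Eq. (S9) gives

$$|\mathcal C(t)-\sin\theta|\lesssim n^{-1/2}e^{\Gamma t/2}+o(1).$$

Taking $\Gamma=\gamma$ in the unstable case, or $\sigma$ small enough in the other, proves all the convergence statements in (IV).

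*Collapse of the contrast*

Choose $s$ with $\gamma_s=\gamma$. Let $\ell$ be a unit left eigenvector of $-iM_s$ whose eigenvalue $\xi$ has real part $\gamma/2$, and put $\zeta=\sum_{a=g,e}\ell_aE_{sa}$. For $b=g,e$ we have the exact commutator

$$[H_X,E_{sb}]=\sum_{a=g,e}\kappa_aE_{sa}E_{ab}-\kappa_b\sum_{s'}E_{s'b}E_{ss'} .$$

It gives $i[H_X,\zeta]=\xi\zeta+\mathcal R$, where $\mathcal R$ is quadratic in the fluctuations $E_{ab}-(X_0)_{ba}$ and has $n$-independent coefficients. Therefore

$$\frac d{dt}\langle\zeta\zeta^\dagger\rangle_t=\gamma\langle\zeta\zeta^\dagger\rangle_t+\langle\mathcal R\zeta^\dagger+\zeta\mathcal R^\dagger\rangle_t .$$

The last term is cubic in the fluctuations. Antinormal ordering turns it into products of entries of $X-X_0$, plus contractions that replace two or more factors by an entry of $X$ or a constant. Every such term is $\lesssim(d+\sqrt n)^3$. By Eq. (S9), the expectation value is $O(n^{3/2}e^{3\gamma t/2})$.

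Initially $\langle\zeta\zeta^\dagger\rangle_0=n_s$. Integration gives

$$\langle R_g+R_e\rangle_t\ge\langle\zeta\zeta^\dagger\rangle_t\ge n_se^{\gamma t}-O\big(n^{1/2}e^{3\gamma t/2}\big),$$

where the first step is the Cauchy–Schwarz inequality. At $e^{\gamma t}=\varepsilon n$, the right-hand side is $[\varepsilon n_s/n-O(\varepsilon^{3/2})]n^2$. For a small fixed $\varepsilon=e^{-c_0}$, it exceeds $c_2n^2$ with $c_2>0$.

Finally, Eq. (S1) shows that $T^+T^-+R_g+R_e$ is conserved. Its initial value is $\frac14k^2\sin^2\theta+O(n)$. Since $|Z|^2\le\langle T^+T^-\rangle_t$,

$$\mathcal C(t_*)^2\le\sin^2\theta-4c_2(n/k)^2+O(1/n),$$

which proves Eq. (12).

## Interaction parameters

Equations (1) and (3) give

$$\kappa_g=\tfrac12(V_{gg}-V_++U_--U_{gg}),\qquad\kappa_e=\tfrac14(V_--V_++U_--U_+).$$

From Ref. [2] we take $(a_{gg},a_+,a_-)=(96.2,169,68)\,a_0$ and $(b_{gg},b_+,b_-)=(74.6,-169,-42)\,a_0$. Its overlap factors are $a_0^3\langle P\rangle=3.35\times10^{-7}\,{\rm s}^{-1}$ and $a_0\langle S\rangle=(0.08/T_R)\,{\rm s}^{-1}$, with $T_R$ in μK. In s$^{-1}$, these values give

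$$\kappa_g=0.878-1.128/T_R,\qquad\kappa_e=0.398-2.02/T_R ,$$

from which Table 1 and the quoted temperature interval follow. The quoted limit on the growth rate is $\gamma\le k\sqrt{|\kappa_g\kappa_e|}$, a consequence of Eq. (11).
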